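\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Proposition]{proposition}
\declaretheorem[name=Example,style=definition]{example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cost}{\mathrm{SC}}
\newcommand{\UB}{\mathtt{UB}}
\newcommand{\one}{\mathbf 1}
\newcommand{\qnorm}[2][q]{\|#2\|_{#1}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A Short Analysis of the Coordinate-wise Median\\ with $p$-Norm Social Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hastings (2026) proved three upper bounds on the approximation ratio of the
coordinate-wise median (CM) mechanism for facility location in $\ell_q(\R^d)$.
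His bound for $p$-norm social costs in arbitrary dimension rests on a long
analysis of a nonconvex program. We derive all three bounds from one elementary
lemma, which applies the triangle inequality through an intermediate point
chosen separately for each agent.
\begin{itemize}
\item For monotone symmetric norm objectives, we obtain the ratio $3$ in every
dimension and the ratio $2$ in the plane, without majorization or duality.
\item For $d=2$, we obtain the tight ratio $2^{1-1/\max(p,q)}$ by one argument
for all $p$ and $q$.
\item For arbitrary $d$, we obtain Hastings's dimension-independent bounds
without calculus and without analyzing an optimal solution of any program. A
few more lines show that the ratio is exactly $2^{1-1/p}$ whenever
$q\le p\le 2q$, which he proved for $p=q$ and $p=2q$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

In strategic facility location, $n$ agents report points of $\ell_q(\R^d)$, and
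a mechanism chooses one point at which to serve them. Each agent pays their
distance to that point. The designer wants truthful reporting to be a dominant
strategy and the social cost to be close to its minimum
\citep{procaccia2013}. The standard deterministic solution is the
coordinate-wise median (CM) mechanism. We study its performance when the social
cost is a $p$-norm of the individual costs or, more generally, any monotone
symmetric norm of them. The known results depend on the dimension.

\paragraph{The line ($d=1$).}
\citet{feigenbaum2017} proved that the median has ratio $2^{1-1/p}$ and that no
deterministic strategyproof mechanism does better.

\paragraph{The plane ($d=2$).}
For Euclidean distances, \citet{meir2019} proved the bound $\sqrt2$ when $p=1$,
and \citet{goel2023} conjectured that the ratio is $2^{1-1/p}$ when $p\ge2$.
\citet{chan2026} and \citet{hastings2026} confirmed this independently, and the
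latter treated every $\ell_q$ distance.

\paragraph{Higher dimensions ($d\ge3$).}
\citet{gravin2025} discovered that for $p=1$ the ratio is bounded independently
of $d$. \citet{hastings2026} extended their method to every $p$. His proof
shows that a nonconvex program attains its minimum, describes the minimizers by
first-order conditions, and passes to a relaxed program. It then solves the
relaxation in four ranges of $p/q$, using inflection points and tangency
equations. This argument occupies most of his paper and all of its appendix.

\subsection{Our Contributions}

We give a short common proof of the three main theorems of
\citet{hastings2026}, stated below as Theorems~\ref{thm:sym}--\ref{thm:high}.
The only outside tools are the inequalities of H\"older, Minkowski and Jensen.
The largest saving is in Theorem~\ref{thm:high}, since the earlier proofs of
the other two were already fairly short. Throughout, $\M$ is the CM mechanism,
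and $\alpha_\phi$ and $\alpha_p$ are the approximation ratios defined in
Section~\ref{sec:prelims}.

\paragraph{Monotone symmetric norms.}
The first theorem covers the widest class of objectives.

\begin{restatable}[\citealp{hastings2026}]{theorem}{thmsym}\label{thm:sym}
Let $n,d\ge1$ and $q\in[1,\infty]$, and let $\phi$ be a monotone symmetric norm
on $\R^n$. Then $\alpha_\phi(\M)\le3$ in $\ell_q(\R^d)$, and
$\alpha_\phi(\M)\le2$ in $\ell_q(\R^2)$.
\end{restatable}

The idea behind all of our proofs is as follows. Put the median at the origin
and let $f$ be a competing facility. For each agent, split $f$ into two parts:
the coordinates in which the agent is on the same side of the median as $f$,
and the remaining coordinates. We route the agent to the median through the
first part. The length $a_i$ of the first part bounds the extra distance that
the agent travels, while the length $b_i$ of the second part is a distance that
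the agent must cover to reach $f$ in any case. Each theorem then becomes a
comparison between the vectors $a$ and $b$.

\paragraph{$p$-norm social costs in $\ell_q(\R^2)$.}
In the plane, $a$ is dominated by a rearrangement of $b$. This gives the tight
bound, with no need to separate $p\ge q$ from $p<q$.

\begin{restatable}[\citealp{hastings2026}]{theorem}{thmplane}\label{thm:plane}
For all $p,q\in[1,\infty]$, we have $\alpha_p(\M)\le2^{1-1/\max(p,q)}$ in
$\ell_q(\R^2)$.
\end{restatable}

\paragraph{$p$-norm social costs in $\ell_q(\R^d)$.}
In any dimension, the average of $a_i^q$ is at most that of $b_i^q$. This alone
yields the third theorem.

\begin{restatable}[\citealp{hastings2026}]{theorem}{thmhigh}\label{thm:high}
There is a function $\UB$ such that $\alpha_p(\M)\le\UB(p,q)$ in $\ell_q(\R^d)$
for all $d\ge1$ and $p,q\in[1,\infty)$, and
\begin{enumerate}
\item $\UB(p,q)=2^{1-1/p}$ when $p/q\in\{1,2\}$;
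\item $\UB(p,q)\le1+2^{1/p}$ when $1<p/q<2$;
\item $\UB(p,q)\le1+2^{1/\min(p,q)}$ when $p/q<1$ or $p/q>2$.
\end{enumerate}
In particular, $\alpha_p(\M)\le3$.
\end{restatable}

The shorter proof loses nothing. Our function $\UB$ is at most every bound that
Hastings's relaxed program can certify (Appendix~\ref{app:compare}), and it
recovers the Euclidean constant $\sqrt{6\sqrt3-8}$ of \citet{gravin2025}
(Example~\ref{ex:gj}). The same lemma also gives the exact ratio in the range
of item~2, which to our knowledge is new.

\begin{restatable}{theorem}{thmexact}\label{thm:exact}
Let $1\le q\le p\le2q<\infty$ and $d\ge1$. Then
$\sup_n\alpha_p(\M)=2^{1-1/p}$ in $\ell_q(\R^d)$, and every deterministic
strategyproof mechanism $\A$ has $\sup_n\alpha_p(\A)\ge2^{1-1/p}$.
\end{restatable}

\subsection{Related Work}

\paragraph{The Program-Based Analysis.}
The closest works are \citet{gravin2025} and \citet{hastings2026}, and several
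of our ingredients are theirs. These include the normalization of the instance,
the classification of coordinates by sign, and the quantity $a_i^q$ (Hastings's
$X_i$) together with the bound on its average. The constant $\kappa(p,q)$ of
Section~\ref{sec:high} is a reformulation of their relaxed program. They reach
that program by showing that extremal agents have a special form. What we add
is Lemma~\ref{lem:split}(a,b), which holds for every agent and makes the study
of extremal agents unnecessary, and its use in Proposition~\ref{prop:main}.

\paragraph{Pairing Opposite Agents.}
\citet{feigenbaum2017} pair agents on opposite sides of the median on the line.
\citet{hastings2026} counts agents in opposite quadrants of the plane, and
Lemma~\ref{lem:balance} uses his count. The lower-bound instances in
Section~\ref{sec:plane} are also taken from his paper, where they are adapted
from \citet{feigenbaum2017} and \citet{goel2023}.

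\paragraph{Symmetric Norm Objectives.}
\citet{chan2026} proved the factor $2$ in the Euclidean plane.
\citet{hastings2026} proved Theorem~\ref{thm:sym} using a dual vector and the
Ky Fan dominance theorem. Like him, we bound the average distance to $f$ from
below by half of the distance from $f$ to the median. We replace Ky Fan
dominance by the standard device of averaging over cyclic shifts.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and Terminology}

A profile is a tuple $x=(x_1,\dots,x_n)\in(\R^d)^n$, and a mechanism maps
profiles to points of $\R^d$. It is \emph{strategyproof} if no agent can move
the output strictly closer to their own location by changing their report. A
norm $\phi$ on $\R^n$ is \emph{monotone} if $\phi(y)\le\phi(z)$ whenever
$|y_i|\le|z_i|$ for all $i$. It is \emph{symmetric} if permuting coordinates
does not change it. The social cost of a facility $f$ is
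\[
\cost_\phi(f,x)=\phi\bigl(\qnorm{x_1-f},\dots,\qnorm{x_n-f}\bigr).
\]
The \emph{approximation ratio} $\alpha_\phi(\A)$ of a mechanism $\A$ is the
least $\alpha$ such that $\cost_\phi(\A(x),x)\le\alpha\,\cost_\phi(f,x)$ for
all $x$ and $f$. We write $\alpha_p$ when $\phi$ is the $p$-norm.

For $y\in\R^n$, we write $\E y=\frac1n\sum_i y_i$. Powers of vectors and
inequalities between vectors are entrywise, and $\one$ is the all-ones vector.
The exponent conjugate to $s$ is $s'$, so that $1/s+1/s'=1$.

\subsection{Coordinate-wise Median}

The $j$-th coordinate of $\M(x)$ is the $\lceil n/2\rceil$-th smallest of
$x_{1,j},\dots,x_{n,j}$. This mechanism is well known to be strategyproof. Our
upper bounds use only that, in each coordinate, at least half of the agents lie
weakly below $\M(x)$ and at least half lie weakly above it.

\paragraph{Simplifying Transformations.}
Fix a profile $x$ and a facility $f\ne\M(x)$. The property just stated survives
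translation, reflection of axes and scaling, as do ratios of social costs. So
we may assume that the median is $0$, that $f\ge0$, and that $\qnorm f=1$. We
also take $p$ and $q$ to be finite. The infinite cases of
Theorems~\ref{thm:sym} and~\ref{thm:plane} follow by taking limits for fixed
$x$ and $f$, because $\M(x)$ does not depend on $p$ or $q$.

\subsection{Splitting the Facility}

For each coordinate $j$, choose a set $L_j$ of exactly $\lceil n/2\rceil$
agents $i$ with $x_{i,j}\le0$. For each agent $i$, write $f=f_i^++f_i^-$, where
$f_i^-$ keeps the coordinates $j$ of $f$ with $i\in L_j$, and $f_i^+$ keeps the
others. Define $u,v,t,a,b\in\R_{\ge0}^n$ by
\[
u_i=\qnorm{x_i},\qquad v_i=\qnorm{x_i-f},\qquad t_i=\qnorm{x_i-f_i^+},\qquad
a_i=\qnorm{f_i^+},\qquad b_i=\qnorm{f_i^-}.
\]
Thus $u$ lists the individual costs under the median and $v$ lists those under
$f$. Our task is to bound $u$ in terms of $v$.

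\begin{lemma}[Splitting]\label{lem:split}
The following hold.
\begin{enumerate}
\item[(a)] $u\le t+a$.
\item[(b)] $t^q+b^q\le v^q$.
\item[(c)] $a^q+b^q=\one$ and $\E a^q\le\frac12\le\E b^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality. For (b), fix $i$ and compare the
contributions of a coordinate $j$ to the two sides. If $i\notin L_j$, both are
$|x_{i,j}-f_j|^q$. If $i\in L_j$, then $x_{i,j}\le0\le f_j$, and the
contributions are
\[
|x_{i,j}|^q+f_j^q\le\bigl(|x_{i,j}|+f_j\bigr)^q=|x_{i,j}-f_j|^q.
\]
For (c), we have $a_i^q+b_i^q=\qnorm f^q=1$ and
$\E b^q=\sum_j\frac{|L_j|}{n}f_j^q\ge\frac12$.
\end{proof}

\section{Monotone Symmetric Norm Objectives in
\texorpdfstring{$\R^d$}{Rd}}\label{sec:sym}

We first compare $a$ with $b$ under an arbitrary objective.

\begin{lemma}[Balance]\label{lem:balance}
Every monotone symmetric norm $\phi$ satisfies $\phi(a)\le2\phi(b)$. If $d=2$,
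then $\phi(a)\le\phi(b)$.
\end{lemma}

\begin{proof}
Since $a,b\le\one$, Lemma~\ref{lem:split}(c) gives $\E b\ge\E b^q\ge\frac12$,
and so $a\le2(\E b)\one$. The vector $(\E b)\one$ is the average of the $n$
cyclic shifts of $b$, so its $\phi$-norm is at most $\phi(b)$. This proves the
first claim.

When $d=2$, the agents fall into four classes:
\[
\begin{array}{c|cccc}
 i & L_1\setminus L_2 & L_2\setminus L_1 & L_1\cap L_2 & [n]\setminus(L_1\cup L_2)\\ \hline
 a_i & f_2 & f_1 & 0 & 1\\
 b_i & f_1 & f_2 & 1 & 0
\end{array}
\]
Because $|L_1|=|L_2|\ge n/2$, the first two classes have equal size, and the
third is at least as large as the fourth. Hence $a$ is at most a rearrangement
of $b$.
\end{proof}

\thmsym*

\begin{proof}
Lemma~\ref{lem:split} gives $\phi(u)\le\phi(t)+\phi(a)$, and also $t\le v$ and
$b\le v$. By Lemma~\ref{lem:balance},
$\phi(u)\le\phi(t)+2\phi(b)\le3\phi(v)$. When $d=2$, it gives
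$\phi(u)\le\phi(t)+\phi(b)\le2\phi(v)$.
\end{proof}

\section{An Inequality for \texorpdfstring{$p$}{p}-Norm Social
Costs}\label{sec:ineq}

The last proof bounded $t$ and $b$ separately by $v$. For $p$-norms we can use
the joint bound in Lemma~\ref{lem:split}(b).

\begin{proposition}\label{prop:main}
Let $s=\max(p,q)$ and $\kappa\ge0$. If $\qnorm[p]a\le\kappa\qnorm[p]b$, then
$\qnorm[p]u\le\qnorm[s']{(1,\kappa)}\,\qnorm[p]v$.
\end{proposition}

\begin{proof}
Since $s\ge q$, Lemma~\ref{lem:split}(b) gives
$\qnorm[s]{(t_i,b_i)}\le\qnorm{(t_i,b_i)}\le v_i$. Since $s/p\ge1$, the
triangle inequality in $\ell_{s/p}(\R^2)$ then gives
\[
\bigl\|(\qnorm[p]t,\qnorm[p]b)\bigr\|_s^p
=\Bigl\|\sum_i(t_i^p,b_i^p)\Bigr\|_{s/p}
\le\sum_i\qnorm[s]{(t_i,b_i)}^p
\le\qnorm[p]v^p.
\]
By Lemma~\ref{lem:split}(a) and H\"older's inequality in $\R^2$,
\[
\qnorm[p]u\le\qnorm[p]t+\kappa\qnorm[p]b
\le\qnorm[s']{(1,\kappa)}\,\bigl\|(\qnorm[p]t,\qnorm[p]b)\bigr\|_s
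\le\qnorm[s']{(1,\kappa)}\,\qnorm[p]v.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$p$-Norm Social Costs in
$\ell_q(\R^2)$}{p-Norm Social Costs in lq(R2)}}\label{sec:plane}

\thmplane*

\begin{proof}
By Lemma~\ref{lem:balance}, Proposition~\ref{prop:main} applies with
$\kappa=1$, and $\qnorm[s']{(1,1)}=2^{1-1/s}$.
\end{proof}

For completeness, we recall the instances by which \citet{hastings2026} shows
that this bound is tight.

\begin{proposition}[Lower Bounds]\label{prop:lower}
In every $\ell_q(\R^d)$, each deterministic strategyproof mechanism $\A$ has
$\sup_n\alpha_p(\A)\ge2^{1-1/p}$. In $\ell_q(\R^2)$, we also have
$\sup_n\alpha_p(\M)\ge2^{1-1/q}$.
\end{proposition}

\begin{proof}
Take two distinct points $x_1,x_2$ and let $y=\A(x_1,x_2)$. One of them, say
$x_2$, differs from $y$. If the first agent is located at $y$, they can obtain
cost $0$ by reporting $x_1$, so $\A(y,x_2)=y$. On the profile $(y,x_2)$, the
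mechanism therefore has social cost $D=\qnorm{y-x_2}$, while the midpoint has
social cost $2^{1/p-1}D$.

For the second claim, place $k$ agents at $(1,0)$, $k$ at $(0,1)$, and one at
the origin. The median is the origin and has social cost $(2k)^{1/p}$. The
point $(\frac12,\frac12)$ has social cost $2^{1/q-1}(2k+1)^{1/p}$. Let
$k\to\infty$.
\end{proof}

\section{\texorpdfstring{$p$-Norm Social Costs in
$\ell_q(\R^d)$}{p-Norm Social Costs in lq(Rd)}}\label{sec:high}

\subsection{Upper Bounds on the Approximation Ratio}

Let $r=p/q$. Define $\kappa(p,q)$ as the least $\kappa\ge0$ such that
\begin{equation}\label{eq:kappa}
\E Z^r\le\kappa^p\,\E(\one-Z)^r
\qquad\text{for all $n$ and all $Z\in[0,1]^n$ with $\E Z\le\tfrac12$},
\end{equation}
and set
\[
\UB(p,q)=\qnorm[s']{(1,\kappa(p,q))},\qquad s=\max(p,q).
\]
The estimates in the next proof show that $\kappa(p,q)$ is finite.

\thmhigh*

\begin{proof}
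By Lemma~\ref{lem:split}(c), we may take $Z=a^q$ in \eqref{eq:kappa}, which
gives $\qnorm[p]a\le\kappa(p,q)\qnorm[p]b$. So $\alpha_p(\M)\le\UB(p,q)$ by
Proposition~\ref{prop:main}. It remains to estimate $\kappa=\kappa(p,q)$. Let
$Z$ be as in \eqref{eq:kappa} and put $W=\one-Z$, so that
$\E Z\le\frac12\le\E W$.
\begin{itemize}
\item If $r\in\{1,2\}$, then $Z^r-W^r=Z-W$ has nonpositive average, so
$\kappa\le1$. The choice $Z=\frac12\one$ shows that $\kappa=1$. Here $s=p$, and
item~1 follows.
\item If $r<1$, then $\E Z^r\le1$ and $\E W^r\ge\E W\ge\frac12$. Hence
$\kappa\le2^{1/p}$.
\item If $r>1$, then $\E Z^r\le\E Z\le\frac12$, and $\E W^r\ge2^{-r}$ by
Jensen's inequality. Hence $\kappa\le2^{(r-1)/p}$. This is at most $2^{1/q}$,
and at most $2^{1/p}$ when $r<2$.
\end{itemize}
Items~2 and~3 follow because $\UB(p,q)\le1+\kappa$.
\end{proof}

This completes the proofs of Hastings's three theorems. The rest of the section
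draws two further consequences from the same argument.

\begin{example}[The constant of \citealp{gravin2025}]\label{ex:gj}
Let $p=1$ and $q=2$, and put $\kappa=\sqrt{6\sqrt3-9}$ and
$z_0=(\sqrt3-1)/2$. For $z\in[0,1]$, expanding both sides shows that
\[
\kappa^2(1+z)-(1-z)(1+2z)^2=4(z-z_0)^2(z+2z_0)\ge0.
\]
Multiplying by $1-z$ and taking square roots gives
$(1-z)(1+2z)\le\kappa\sqrt{1-z^2}$. With $z=\sqrt{Z_i}$, this says that
$\sqrt{Z_i}-\kappa\sqrt{1-Z_i}\le2Z_i-1$. Averaging over $i$ proves
\eqref{eq:kappa}, so $\UB(1,2)\le\sqrt{1+\kappa^2}=\sqrt{6\sqrt3-8}$.
\end{example}

\subsection{The Case of \texorpdfstring{$p/q\in[1,2]$}{p/q in [1,2]}}

In this range we get the exact ratio by applying Lemma~\ref{lem:split} to each
agent before averaging.

\thmexact*

\begin{proof}
The lower bounds are in Proposition~\ref{prop:lower}. For the upper bound, let
$r=p/q\in[1,2]$. Since $\E(a^q-b^q)\le0$, it suffices to prove for each agent
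that
\begin{equation}\label{eq:pointwise}
u_i^p\le2^{p-1}\bigl(v_i^p+a_i^q-b_i^q\bigr).
\end{equation}
Fix $i$, drop the subscript, and put $c=|a^q-b^q|\in[0,1]$. We use the
convexity bound $(y+z)^k\le2^{k-1}(y^k+z^k)$ for $y,z\ge0$ and $k\ge1$.

\paragraph{Case 1: $a\ge b$.}
By Lemma~\ref{lem:split}, $u^q\le2^{q-1}(t^q+a^q)\le2^{q-1}(v^q+c)$. Raising
this to the power $r$ gives
\[
u^p\le2^{p-r}\cdot2^{r-1}(v^p+c^r)\le2^{p-1}(v^p+c).
\]

\paragraph{Case 2: $a<b$.}
Since $p\ge q$, Lemma~\ref{lem:split}(b) implies $t^p+b^p\le v^p$. Therefore
\[
u^p\le2^{p-1}(t^p+a^p)\le2^{p-1}(v^p+a^p-b^p),
\]
and it remains to show that $a^p+c\le b^p$. The function
$h(k)=(a/b)^{qk}+c\,b^{-qk}$ is convex on $[1,2]$, being a nonnegative
combination of exponentials. Because $a^q+b^q=1$, we have
$c=b^q-a^q=b^{2q}-a^{2q}$, that is, $h(1)=h(2)=1$. Hence $h(r)\le1$, which is
the required inequality.
\end{proof}

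\section{Conclusion}

\subsection{Discussion and Future Directions}

The upper bounds above all come from Lemma~\ref{lem:split}. The dimension
enters only through the comparison of $a$ with $b$, which is a statement about
rearrangements in the plane and about averages in general.

\citet{hastings2026} asks whether CM is the best deterministic strategyproof
mechanism in $\ell_2(\R^d)$ for every $p$-norm social cost.
Theorem~\ref{thm:exact} answers yes for $2\le p\le4$, when the ratio is the
worst case over the number of agents. Our argument does not settle the other
values of $p$.

We also do not claim that $\UB(p,q)$ is tight in general.
Proposition~\ref{prop:main} applies Minkowski's inequality twice, and the two
equality cases need not occur together. Can an inequality for individual
agents, such as \eqref{eq:pointwise}, give the exact dimension-independent
ratio for $1<p<q$ and for $p>2q$?

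\appendix

\section{Comparison with the Relaxed Program}\label{app:compare}

No proof above depends on this appendix. We check here that our $\UB(p,q)$ is
at least as strong as the bounds given by the relaxed program of
\citet{hastings2026}.

That program is defined for $q>1$ and has a parameter $\lambda\in(0,1)$. If
$p\ge q$, set $\gamma=\beta=1$. If $p<q$, choose $\gamma\in(\lambda,1)$ and set
$\beta=(1-\gamma^\rho)^{1/\rho}$, where $1/\rho=1/p-1/q$. Let
$\delta_1=\beta^p$. Let $\delta_2=\lambda^p(1-(\lambda/\gamma)^{p'})^{1-p}$ if
$p>1$, and $\delta_2=\lambda$ if $p=1$. The program certifies the ratio
$1/\lambda$ when
\[
\E\bigl[\delta_1(\one-X)^r-\delta_2X^r\bigr]\ge0
\qquad\text{for all even $n$ and all $X\in[0,1]^n$ with $\E X=\tfrac12$}.
\]
Duplicating the entries of $X$ leaves the left side unchanged, and lowering an
entry increases it. So this condition implies \eqref{eq:kappa} with
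$\kappa^p=\delta_1/\delta_2$. Writing $\kappa=\kappa(p,q)$ from now on, we get
$\kappa/\beta\le\delta_2^{-1/p}$. Solving the definition of $\delta_2$ for
$\lambda$ (and using $\lambda<\gamma$ when $p=1$) gives
\[
\frac1\lambda=\bigl\|(1/\gamma,\ \delta_2^{-1/p})\bigr\|_{p'}
\ge\bigl\|(1/\gamma,\ \kappa/\beta)\bigr\|_{p'}.
\]
If $p\ge q$, the right side equals $\UB(p,q)$. If $p<q$, then
$1/q'=1/\rho+1/p'$ and $\qnorm[\rho]{(\gamma,\beta)}=1$, so H\"older's
inequality gives
\[
\UB(p,q)=\qnorm[q']{(1,\kappa)}
\le\qnorm[\rho]{(\gamma,\beta)}\,\bigl\|(1/\gamma,\ \kappa/\beta)\bigr\|_{p'}
\le\frac1\lambda.
\]

\end{document}
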